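\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{Notation}{Notation}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}

\title{Convex approximation of Calabi-Yau potentials in the intermediate complex structure limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Y.~Li's theorem that the Calabi-Yau potentials on the $n$-dimensional hypersurfaces $\{F_0\cdots F_m+tF=0\}$, $1\leq m\leq n-1$, converge in the $C^0$-hybrid topology to the non-archimedean Calabi-Yau potential. We show by elementary means that on each fibre the potential is within $O(\log|\log|t||)$ of a convex function of the truncated logarithms of $|F_0|,\ldots,|F_m|$. The theorem then follows from Arzel\`a-Ascoli and the uniqueness of the non-archimedean solution.
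\end{abstract}

\section{Introduction}

An \emph{intermediate complex structure limit} is a polarised degeneration of $n$-dimensional Calabi-Yau (CY) manifolds whose essential skeleton has dimension $1\leq m\leq n-1$. The basic examples are as follows. Take a Fano manifold $M$ of dimension $n+1$ with $-K_M=\kappa L$, where $L$ is ample and $\kappa=d_0+\ldots+d_m$ is a sum of positive integers. Take $F_i\in H^0(M,d_iL)$ and $F\in H^0(M,\kappa L)$ with smooth and transverse zero divisors. This means that at each point, those of $F_0,\ldots,F_m,F$ which vanish have independent differentials. For small $t\neq0$ we get CY manifolds
\[
X_t=\{F_0F_1\cdots F_m+tF=0\}\subset M .
\]

Fix a smooth Hermitian metric $h$ on $L\to M$ with curvature $\omega>0$, scaled so that $|F_i|\leq1$ and $|F|\leq 1$. Let $\Omega_t$ be a holomorphic volume form on $X_t$, and $\mu_t$ the probability measure proportional to $\Omega_t\wedge\overline\Omega_t$. By Yau's theorem \cite{Yau}, there is a unique smooth metric $h_{CY,t}=he^{-2\psi_t}$ on $L\to X_t$ with
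\[
\omega_{CY,t}:=\omega+dd^c\psi_t>0,\qquad \omega_{CY,t}^n=(L^n)\mu_t,\qquad \int_{X_t}\psi_t\,d\mu_t=0 .
\]
On the Berkovich space $X_K^{an}$ of the family there is a non-archimedean (NA) counterpart $\norm{\cdot}_{CY,0}=\norm{\cdot}e^{-\phi_0}$, recalled in section \ref{background}. Throughout we write $\lambda=|\log|t||$.

\begin{thm}[Li {\cite[Thm.~1.1]{Li23}}]\label{main}
Let $1\leq m\leq n-1$. As $t\to0$, the potentials $\psi_t/\lambda$ converge to $\phi_0$ in the $C^0$-hybrid topology. Equivalently, the norms $|\cdot|_{h_{CY,t}}^{1/\lambda}$ converge to $\norm{\cdot}_{CY,0}$ in this topology.
\end{thm}

We know of two earlier proofs.

\begin{itemize}
\item The original proof \cite{Li23} builds an approximately CY metric from an optimal transport problem, using the regularity theory of Caffarelli and Mooney. Uniform Skoda, $L^\infty$ and stability estimates \cite{LiSkoda}\cite{LiNA} give convergence on a generic region. The Ohsawa-Takegoshi theorem and an almost orthogonal basis of sections then spread the convergence to all of $X_t$.

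\item Li \cite{Li25} later proved the theorem for all polarised CY degenerations with $m\geq1$. That proof needs no optimal transport, and develops the Bergman kernel and almost orthogonality estimates further.
\end{itemize}

Finer information on the metrics is given by Sun-Zhang \cite{SunZhang} for $m=1$, and by Li-Tosatti \cite{LiTosatti} on the generic region.

The proof given here is specific to the hypersurfaces above, and uses none of the tools in this list. It rests on one estimate, for which we need some notation. Set
\[
\ell_i=\tfrac12\log(|F_i|^2+|t|^2),\qquad \ell=(\ell_0,\ldots,\ell_m),
\]
and let $\mathcal C$ be the set of convex functions on $\R^{m+1}$ whose subgradients all lie in
\[
P=\Big\{p\in\R^{m+1}_{\geq0}:\ \sum d_ip_i\leq1\Big\}.
\]
Such functions are nondecreasing in each variable, and $1$-Lipschitz for the maximum norm.

\begin{thm}\label{estimate}
There is a constant $C$ such that, for every small $t\neq0$, some $g_t\in\mathcal C$ satisfies
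\[
g_t(\ell)-C\log\lambda\leq\psi_t\leq g_t(\ell)\quad\text{on all of }X_t .
\]
\end{thm}

There are two geometric ideas behind this estimate.

\begin{itemize}
\item The $F_i$ can be completed to a finite map from the cone over $X_t$ to $\C^{n+1}$. Maximising the potential over preimages of polydiscs gives $g_t$. It is convex by the three circles theorem, and the upper bound holds by definition.

\item After a substitution $F_i=\sigma_iw_i$ with $\sigma_0\cdots\sigma_m=t$, the fibres $X_t$ converge near any sequence of points to a smooth connected manifold. The lower bound can therefore be proved in a single coordinate ball, by the Alexandrov-Bakelman-Pucci (ABP) argument.
\end{itemize}

Several ingredients come from earlier work. The comparison of CY potentials with convex functions through Skoda type inequalities goes back to \cite{LiFermat}, and the convex form of the limit was found in \cite{Li23}. The plan of extracting a subsequential limit, and identifying it through Favre's theorem and NA uniqueness, is that of \cite{Li25}. Our use of ABP follows B\l ocki \cite{Blocki}, who builds on Cheng and Yau; see also \cite{Szekelyhidi}. For $m=1$, the rescaled limit $\{w_0w_1+F=0\}$ underlies the neck region of \cite{SunZhang}.

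Section \ref{background} states the NA results that we quote, all of which are also background in \cite{Li23}. Sections \ref{upper} and \ref{lower} prove the two halves of Theorem \ref{estimate}, and involve no NA geometry. Section \ref{convergence} deduces Theorem \ref{main}, and section \ref{further} comments on the scope of the method.

\begin{Notation}
We use $dd^c=\frac{\sqrt{-1}}{\pi}\partial\bar\partial$, so a metric given locally by $e^{-2\phi}$ has curvature $dd^c\phi$. Pointwise norms $|\cdot|$ on powers of $L$ are induced by $h$. The degree of $L$ on $X_t$ is $(L^n)$. Constants $C,c>0$ do not depend on $t$. The ball of radius $R$ about $0\in\C^n$ is $B_R$.
\end{Notation}

\section{Background on the hybrid space}\label{background}

\subsection{Hybrid topology}

Let $K=\C(\!(t)\!)$, with $t$ of absolute value $e^{-1}$. The line bundle $L\to M$ induces a model metric $\norm{\cdot}$ on $L\to X_K^{an}$, and we write other metrics as $\norm{\cdot}e^{-\phi}$. For small $t_0>0$, the hybrid space
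\[
X^{hyb}=X_K^{an}\sqcup\bigsqcup_{0<|t|\leq t_0}X_t
\]
is compact Hausdorff, and maps continuously to the disc with central fibre $X_K^{an}$ (see \cite[Appendix]{BJ}, \cite{Boucksom}). If $s$ is a local algebraic section of a power of $L$ on the family, then the function equal to $|s|^{1/\lambda}$ on $X_t$ and to $\norm{s}$ on $X_K^{an}$ is continuous. This explains the equivalence in Theorem \ref{main}. By compactness, every $\Phi\in C^0(X^{hyb})$ satisfies
\begin{equation}\label{usc}
\limsup_{t\to0}\ \sup_{X_t}|\Phi|\leq\sup_{X_K^{an}}|\Phi| .
\end{equation}

\subsection{Fubini-Study potentials}

Take finitely many $s_a\in H^0(M,kL)\otimes\C[t^{\pm1}]$ without common zero on $M\times\C^*$. They define a \emph{Fubini-Study potential} $\chi\in C^0(X^{hyb})$ by
\[
\chi=\frac1{k\lambda}\max_a\log|s_a|\ \text{ on }X_t,\qquad \chi=\frac1k\max_a\log\norm{s_a}\ \text{ on }X_K^{an}.
\]
On $X_t$, the current $\omega_\chi=\omega+\lambda\,dd^c\chi$ is positive.

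Let $\mathcal F$ be the set of restrictions of these potentials to $X_K^{an}$. Taking powers, unions and products of collections, and multiplying by powers of $t$, shows that $\mathcal F$ is stable under maxima, rational convex combinations and addition of rational constants. It contains $0$. Hence it contains $\max(k^{-1}\log\norm{s},b)$ for every $s\in H^0(M,kL)\otimes\C[t^{\pm1}]$ and $b\in\Q$.

\begin{lem}\label{dense}
The rational multiples of differences of elements of $\mathcal F$ are dense in $C^0(X_K^{an})$.
\end{lem}

\begin{proof}
By the stability properties, they form a $\Q$-vector space which contains $1$ and is closed under maxima. The functions $\norm{s}$ separate points, because $L$ is ample and $\C[t^{\pm1}]$ is dense in $K$. The lattice form of the Stone-Weierstrass theorem applies.
\end{proof}

\subsection{Monge-Amp\`ere measures}

A uniform limit $\phi$ of elements of $\mathcal F$ defines a continuous semipositive metric. Its NA Monge-Amp\`ere measure $MA(\phi)$ has mass $(L^n)$, and is weakly continuous under uniform convergence of $\phi$ \cite{BFJ}. Let $\mu_0$ be the Lebesgue probability measure on the essential skeleton, an $m$-simplex in $X_K^{an}$. We quote three results.

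\begin{thm}[Boucksom-Jonsson \cite{BJ}]\label{thmBJ}
The measures $\mu_t$ converge weakly to $\mu_0$ on $X^{hyb}$ as $t\to0$.
\end{thm}

\begin{thm}[Boucksom-Favre-Jonsson \cite{BFJ}]\label{thmBFJ}
There is exactly one continuous semipositive metric $\norm{\cdot}_{CY,0}=\norm{\cdot}e^{-\phi_0}$ with $MA(\phi_0)=(L^n)\mu_0$ and $\int\phi_0\,d\mu_0=0$.
\end{thm}

\begin{thm}[Favre {\cite[Thm.~4.2]{Favre}}; see also \cite{PS}]\label{thmFavre}
For a fixed Fubini-Study potential $\chi$, the measures $\omega_\chi^n$ on $X_t$ converge weakly on $X^{hyb}$ to $MA(\chi|_{X_K^{an}})$ as $t\to0$.
\end{thm}

\section{Convex majorant of a psh potential}\label{upper}

We bound any $\omega$-psh function from above by a convex function of the $\log|F_i|$. The bound is almost attained at every scale.

\begin{lem}\label{majorant}
For every continuous $\omega$-psh function $\psi$ on $X_t$ there is $g\in\mathcal C$ with the following properties.
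\begin{enumerate}
\item[(i)] If $z\in X_t$ and $|F_i(z)|\leq e^{r_i}$ for all $i$, then $\psi(z)\leq g(r)$.
\item[(ii)] If all $r_i\leq0$ and $\sum r_i=-\lambda$, then some $z\in X_t$ satisfies $|F_i(z)|\leq e^{r_i}$ for all $i$, and $\psi(z)\geq g(r)-C$.
\end{enumerate}
The constant $C$ is independent of $t,\psi,r$.
\end{lem}

\begin{proof}
The set $\{F_0=\ldots=F_m=F=0\}$ has dimension $n-m-1$. So for a fixed large $k$, we can choose $\tau_1,\ldots,\tau_{n-m}\in H^0(M,kL)$ with no common zero on this set, and with $|\tau_j|\leq1$. A section $s$ of $lL$ defines a homogeneous function $\hat s$ of degree $l$ on the total space of $L^{-1}$, and $|\hat s(\xi)|=|s(z)|\,|\xi|^l$ for $\xi$ over $z$. Since $M$ is compact,
\begin{equation}\label{comparable}
c|\xi|\leq\max_{i,j}\big(|\hat F_i(\xi)|^{1/d_i},\ |\hat F(\xi)|^{1/\kappa},\ |\hat\tau_j(\xi)|^{1/k}\big)\leq|\xi| .
\end{equation}

Let $\hat X_t$ be the complement of the zero section in $L^{-1}|_{X_t}$. On this $(n+1)$-manifold we have $\hat F=-t^{-1}\hat F_0\cdots\hat F_m$. By (\ref{comparable}), we thus have a proper map
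\[
S=(\hat F_0,\ldots,\hat F_m,\hat\tau_1,\ldots,\hat\tau_{n-m}):\hat X_t\to\C^{n+1}\setminus\{0\}.
\]
Its fibres are compact analytic sets, hence finite, because $|\xi|^2$ is strictly psh on $\hat X_t$. So $S$ is a finite branched covering.

The function $\Psi(\xi)=\log|\xi|+\psi(z)$ is psh on $\hat X_t$. Its maximum over the fibres of $S$ is continuous, and psh off the branch locus, hence psh on $\C^{n+1}\setminus\{0\}$. This maximum tends to $-\infty$ at the origin, so it is psh on $\C^{n+1}$. For $(r,r')\in\R^{m+1}\times\R^{n-m}$, let $G(r,r')$ be its maximum over the closed polydisc with radii $e^{r_i},e^{r_j'}$. Then $G$ is nondecreasing, and it is convex by the three circles theorem. Scaling $\xi$ by $e^s$ gives
\[
G(r_i+sd_i,\ r_j'+sk)=G(r,r')+s .
\]
Put $g(r)=G(r,0)$. This is convex and nondecreasing, and $g(r_i+sd_i)\leq g(r)+s$ for $s\geq0$. Hence $g\in\mathcal C$.

For (i), take $\xi$ over $z$ with $|\xi|=1$. Then $S(\xi)$ lies in the polydisc defining $g(r)$, and $\Psi(\xi)=\psi(z)$.

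For (ii), the maximum over a polydisc is attained on its distinguished boundary. So $g(r)=\Psi(\xi)$ for some $\xi$ with $|\hat F_i(\xi)|=e^{r_i}\leq1$ and $|\hat\tau_j(\xi)|=1$. Moreover $|\hat F(\xi)|=|t|^{-1}e^{\sum r_i}=1$. Now (\ref{comparable}) gives $1\leq|\xi|\leq C$, and the point $z$ under $\xi$ has the required properties.
\end{proof}

We define $g_t$ by applying the lemma to $\psi_t$. Part (i), with $r=\ell(z)$, is the upper bound in Theorem \ref{estimate}.

\section{Lower bound for the CY potential}\label{lower}

\subsection{Rescaling the hypersurfaces}

Let $V$ be the total space of $\bigoplus_0^m L^{\otimes d_i}\to M$, with fibre variables $w_i$. For $\sigma\in\C^{m+1}$ put
\[
Y_\sigma=\{F_i=\sigma_iw_i\text{ for all }i,\quad w_0\cdots w_m+F=0\}\subset V .
\]
If $\sigma_0\cdots\sigma_m=t\neq0$, the projection to $M$ identifies $Y_\sigma$ with $X_t$.

\begin{lem}\label{smooth}
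If $\sigma_0\cdots\sigma_m=0$, then the $m+2$ equations of $Y_\sigma$ have independent differentials along $Y_\sigma$, and the $n$-manifold $Y_\sigma$ is connected.
\end{lem}

\begin{proof}
Trivialise $L$ locally, and suppose that at a point of $Y_\sigma$,
\[
\sum a_i(dF_i-\sigma_idw_i)+b\,d(w_0\cdots w_m+F)=0 .
\]
Multiplying the coefficient of $dw_i$ by $w_i$ gives $a_iF_i=-bF$ for every $i$. Some $\sigma_i$ vanishes, hence so does some $F_i$. Thus $bF=0$, and $a_iF_i=0$ for all $i$. The remaining relation $\sum a_idF_i+b\,dF=0$ therefore involves only sections which vanish at the point. By transversality it is trivial.

Let $I=\{i:\sigma_i=0\}$ and $E_I=\{F_i=0\text{ for }i\in I\}\subset M$. Since $\dim E_I\geq n-m\geq1$, the Lefschetz hyperplane theorem shows that the manifold $E_I$ is connected. Eliminating $w_i$ for $i\notin I$, we can view $Y_\sigma$ as the hypersurface
\[
\prod_{i\in I}w_i\prod_{i\notin I}(F_i/\sigma_i)+F=0
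\]
in the total space of $\bigoplus_{i\in I}L^{\otimes d_i}\to E_I$. The locus $Y_\sigma\cap\{F=0\}$ is the union of the sets $\{F=w_i=0\}$ for $i\in I$ and $\{F=F_i=0\}$ for $i\notin I$. These have codimension two in the total space, so the locus is nowhere dense in $Y_\sigma$. Its complement is a $(\C^*)^{|I|-1}$-bundle over a nonempty Zariski open subset of $E_I$, and is therefore connected.
\end{proof}

\subsection{Local Skoda estimate}

Suppose $\sigma^\nu\to\sigma^\infty$ with $\prod_i\sigma_i^\infty=0$, and write $Y_\nu,Y_\infty$ for the corresponding subsets of $V$. By Lemma \ref{smooth} and the implicit function theorem, each $y\in Y_\infty$ has a relatively compact coordinate neighbourhood in $V$ in which, for large $\nu$, the $Y_\nu$ are graphs over a fixed ball in $\C^n$. These graphs converge smoothly to $Y_\infty$. We call the resulting coordinate $\zeta$ on the $Y_\nu$, centred at $y$, a \emph{chart} at $y$. We may shrink and dilate charts freely.

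We use the following classical inequality \cite[4.4.5]{Hormander}. If $v$ is psh on $B_1$, with $v(0)=0$ and $v<1$, then $\int_{B_{1/2}}e^{-v}\leq C(n)$.

\begin{lem}\label{skoda}
Let $v_\nu$ be $\omega$-psh functions on $Y_\nu$. Suppose that the sequence $\sup_{Q\cap Y_\nu}v_\nu$ is bounded above for every compact $Q\subset V$, and bounded below for one such $Q$. After passing to a subsequence, every $y\in Y_\infty$ has a chart, and constants $\alpha,A>0$, such that $\int e^{-\alpha v_\nu}\leq A$ over this chart for all large $\nu$.
\end{lem}

\begin{proof}
Call $y\in Y_\infty$ \emph{good} if $\liminf_\nu\sup_{W\cap Y_\nu}v_\nu>-\infty$ for every neighbourhood $W$ of $y$ in $V$. The good points form a closed set, which is nonempty after passing to a subsequence.

Take a chart $B_6$ at a good point. For large $\nu$, the functions $v_\nu+C|\zeta|^2$ are psh and uniformly bounded above. They are also uniformly bounded below at suitable points $\zeta_\nu\in B_{1/2}$. Subtract the value at $\zeta_\nu$, multiply by a small fixed $\alpha>0$, and apply the classical inequality on the ball of radius $5$ about $\zeta_\nu$. This gives $\int_{B_2}e^{-\alpha v_\nu}\leq A$.

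This bound implies that every point of $Y_\infty$ over $B_2$ is good. So the good set is also open, and it is all of $Y_\infty$ by connectedness.
\end{proof}

\subsection{ABP estimate}

The next lemma is a form of B\l ocki's argument \cite{Blocki}.

\begin{lem}\label{abp}
Let $f$ be a smooth function on $\overline{B_1}$ with its minimum at $0$, and let $0<\delta\leq1$. Suppose $dd^c(f+\delta|\zeta|^2)\leq\eta$, where $\eta$ is a K\"ahler form whose volume density is at most $C_0$. Then the set $\{f\leq f(0)+1\}$ has Lebesgue measure at least $c(n,C_0)\delta^{2n}$.
\end{lem}

\begin{proof}
Put $q=f+\delta|\zeta|^2$, and let $\Gamma\subset B_1$ be the set where $D^2q\geq0$ and $f\leq f(0)+1$. For $b\in\R^{2n}$ with $|b|<\delta$, the function $q-b\cdot\zeta$ is larger on $\partial B_1$ than at $0$. So it has an interior minimum. At that point $\nabla q=b$, $D^2q\geq0$ and $f\leq q\leq f(0)+\delta$. Hence $\nabla q(\Gamma)\supset B_\delta$.

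On $\Gamma$ we have $0\leq dd^cq\leq\eta$. In unitary coordinates which diagonalise $dd^cq$ at a given point of $\Gamma$, Hadamard's inequality gives
\[
\det D^2q\leq\prod_jq_{x_jx_j}q_{y_jy_j}\leq4^n\det(q_{j\bar k})^2\leq C(n,C_0).
\]
The area formula now yields $\mathrm{Vol}(B_\delta)\leq\int_\Gamma\det D^2q\leq C(n,C_0)\mathrm{Vol}(\Gamma)$.
\end{proof}

\subsection{Proof of Theorem \ref{estimate}}

It suffices to show that every sequence $t\to0$ has a subsequence along which $\psi_t\geq g_t(\ell)-C\log\lambda$. Constants may now depend on the sequence, and we suppress its index. Write $\psi=\psi_t$, $g=g_t$ and $U=g(\ell)$. Adding the same constant to $\psi$ and $g$, we may assume $g(0)=0$. Then $|U|\leq\lambda$.

\medskip
\noindent\emph{Step 1: a barrier.} For $a>0$, consider the smooth form
\[
\theta_{i,a}=d_i\omega+\tfrac12dd^c\log(|F_i|^2+a^2).
\]
It is semipositive. Indeed, if locally $h=e^{-2\phi}$ and $F_i$ is given by the holomorphic function $f_i$, then $\theta_{i,a}=\frac12dd^c\log(|f_i|^2+a^2e^{2d_i\phi})$. With $N=\lfloor\lambda\rfloor$, put
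\[
\rho=\frac1{2\lambda^2}\sum_{i=0}^m\sum_{j=0}^N\log(|F_i|^2+e^{-2j}),\qquad\epsilon=\frac{1+(N+1)\kappa}{\lambda^2}.
\]
Then $|\rho|\leq C$, $\epsilon\leq C/\lambda<1$, and
\begin{equation}\label{barrier}
\epsilon\omega+dd^c\rho=\lambda^{-2}\Big(\omega+\sum_{i,j}\theta_{i,e^{-j}}\Big).
\end{equation}
Let $z_0\in X_t$ be a minimum point of
\[
f=\psi-(1-\epsilon)U-\rho .
\]
Since $|f-(\psi-U)|\leq C$, our goal is to show $f(z_0)\geq-C\log\lambda$.

\medskip
\noindent\emph{Step 2: integrability near $z_0$.} We have $|F_i(z_0)|\leq1$ and $\prod|F_i(z_0)|=|t||F(z_0)|\leq|t|$. So we can choose $\sigma$ with
\[
|F_i(z_0)|\leq|\sigma_i|\leq1,\qquad\sigma_0\cdots\sigma_m=t .
\]
In particular $|\sigma_i|\geq|t|$. Identify $X_t$ with $Y_\sigma$. Then $z_0$ lies in the compact set $Q=\{\max|w_i|\leq1\}\subset V$. Along a subsequence, $\sigma\to\sigma^\infty$ with $\prod\sigma_i^\infty=0$, and $z_0\to y\in Y_\infty$.

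Put $r_i=\log|\sigma_i|$ and $v=\psi-g(r)$. On $Y_\sigma$ we have $\ell_i\leq r_i+\frac12\log(1+|w_i|^2)$. As $g$ is nondecreasing and $1$-Lipschitz,
\begin{equation}\label{growth}
v\leq U-g(r)\leq\max_i\tfrac12\log(1+|w_i|^2).
\end{equation}
On the other hand, $\sup_{Q\cap Y_\sigma}v\geq-C$ by Lemma \ref{majorant}(ii). So Lemma \ref{skoda} applies to $v$, and provides a chart at $y$ along a further subsequence. In this chart $f\geq\psi-U-C\geq v-C$, by (\ref{growth}). Dilate the chart to $B_3$, and translate $\zeta$ so that $z_0$ is the origin. For small $t$ the chart still contains $B_2$, and
\begin{equation}\label{integrable}
\int_{B_2}e^{-\alpha f}\leq C .
\end{equation}

\medskip
\noindent\emph{Step 3: positivity of the barrier in the chart.} Choose integers $0\leq j_i\leq N$ with $a_i:=e^{-j_i}/|\sigma_i|\in[1,e]$. Keep only the terms $j=j_i$ in (\ref{barrier}), and substitute $F_i=\sigma_iw_i$. This gives $\epsilon\omega+dd^c\rho\geq\lambda^{-2}\Theta_a$ on $Y_\sigma$, where
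\[
\Theta_a=\omega+\sum_i\Big(d_i\omega+\tfrac12dd^c\log(|w_i|^2+a_i^2)\Big).
\]
As in Step 1, each bracket is semipositive on $V$. The $i$-th bracket is positive in the $w_i$ direction, and $\omega$ is positive on $M$. So $\Theta_a$ is a K\"ahler form on $V$, depending continuously on $a\in[1,e]^{m+1}$. Hence on $B_2$,
\begin{equation}\label{positive}
\epsilon\omega+dd^c\rho\geq\delta\,dd^c|\zeta|^2,\qquad\delta=c\lambda^{-2}.
\end{equation}

\medskip
\noindent\emph{Step 4: conclusion.} Let $p\in P$ be a subgradient of $g$ at $\ell(z_0)$, and put $U'=U(z_0)+\langle p,\ell-\ell(z_0)\rangle$. This function is smooth, and $U'\leq U$ with equality at $z_0$. Moreover
\[
\omega+dd^cU'=\Big(1-\sum d_ip_i\Big)\omega+\sum p_i\theta_{i,|t|}\geq0 .
\]
Thus $f'=\psi-(1-\epsilon)U'-\rho$ is smooth, satisfies $f'\geq f$, and has minimum value $f(z_0)$ at $z_0$. By (\ref{positive}),
\[
dd^cf'=\omega_{CY,t}-(1-\epsilon)(\omega+dd^cU')-(\epsilon\omega+dd^c\rho)\leq\omega_{CY,t}-\delta\,dd^c|\zeta|^2 .
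\]
By the CY equation, the density of $\omega_{CY,t}^n$ in the chart is $|H|^2$ for a holomorphic function $H$. Since $\int_{B_2}|H|^2\leq(L^n)$, the mean value inequality gives $|H|^2\leq C$ on $\overline{B_1}$.

Lemma \ref{abp} now shows that $f\leq f'\leq f(z_0)+1$ on a subset of $B_1$ of measure at least $c\lambda^{-4n}$. Comparing with (\ref{integrable}), we get
\[
c\lambda^{-4n}e^{-\alpha(f(z_0)+1)}\leq C .
\]
Therefore $f(z_0)\geq-C\log\lambda$. \qed

\section{Hybrid convergence}\label{convergence}

We now prove Theorem \ref{main}.

\subsection{Subsequential limits}

The functions $x_i=\ell_i/\lambda$ on the $X_t$ extend continuously to $X^{hyb}$, with $x_i=\max(\log\norm{F_i},-1)$ on $X_K^{an}$. The map $x=(x_0,\ldots,x_m)$ takes values in $[-1,1]^{m+1}$. The rescaled functions $u_t=\lambda^{-1}g_t(\lambda\,\cdot\,)$ lie in $\mathcal C$, and Theorem \ref{estimate} says that
\[
\sup_{X_t}|\psi_t/\lambda-u_t(x)|\leq C\lambda^{-1}\log\lambda .
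\]
The $u_t$ are $1$-Lipschitz, and $u_t(0)$ is bounded because $\int\psi_t\,d\mu_t=0$. By Arzel\`a-Ascoli, every sequence $t\to0$ has a subsequence along which $u_t$ converges locally uniformly to some $u\in\mathcal C$. Put $\Phi=u(x)\in C^0(X^{hyb})$. Along the subsequence,
\begin{equation}\label{limit}
\sup_{X_t}|\psi_t/\lambda-\Phi|\to0 .
\end{equation}

\subsection{Identification of the limit}

\begin{lem}\label{identify}
The restriction $\phi$ of $\Phi$ to $X_K^{an}$ equals $\phi_0$.
\end{lem}

\begin{proof}
On the cube, $u$ is a uniform limit of finite maxima of affine functions $\langle p,\cdot\rangle+b$, with $p\in P$ and $b$ rational. On $X_K^{an}$, the function $\langle p,x\rangle$ is a rational convex combination of $0$ and the functions $x_i/d_i$, which all lie in $\mathcal F$. So for every $\varepsilon>0$ there is a Fubini-Study potential $\chi$ with $|\chi-\phi|<\varepsilon$ on $X_K^{an}$. In particular $\phi$ is semipositive. By (\ref{usc}) and (\ref{limit}), we have $|\psi_t/\lambda-\chi|\leq\varepsilon$ on $X_t$ for all small $t$ in the subsequence.

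Let $\chi',\chi''$ be any two Fubini-Study potentials. Bedford-Taylor integration by parts on $X_t$ gives
\[
\int_{X_t}(\chi'-\chi'')(\omega_{CY,t}^n-\omega_\chi^n)=\int_{X_t}\Big(\frac{\psi_t}\lambda-\chi\Big)(\omega_{\chi'}-\omega_{\chi''})\wedge\sum_{j=0}^{n-1}\omega_{CY,t}^j\wedge\omega_\chi^{n-1-j}.
\]
The right hand side is at most $2n(L^n)\varepsilon$ in absolute value. Letting $t\to0$, Theorems \ref{thmBJ} and \ref{thmFavre} give
\[
\Big|\int_{X_K^{an}}(\chi'-\chi'')\big((L^n)\mu_0-MA(\chi|_{X_K^{an}})\big)\Big|\leq2n(L^n)\varepsilon .
\]
Now let $\varepsilon\to0$. By Lemma \ref{dense}, we obtain $MA(\phi)=(L^n)\mu_0$. Also $\int\phi\,d\mu_0=\lim\int_{X_t}\Phi\,d\mu_t=0$, by Theorem \ref{thmBJ} and (\ref{limit}). Theorem \ref{thmBFJ} gives $\phi=\phi_0$.
\end{proof}

Fix one subsequential limit $\Phi$. Any other one agrees with it on $X_K^{an}$, so by (\ref{usc}) their difference tends to zero uniformly on $X_t$. Hence (\ref{limit}) holds for this fixed $\Phi$ as $t\to0$, without passing to a subsequence. Since $\Phi$ is continuous on $X^{hyb}$ and restricts to $\phi_0$, Theorem \ref{main} is proved. \qed

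\section{Further remarks}\label{further}

\begin{itemize}
\item The proof shows that $\phi_0=u(x)$ for some $u\in\mathcal C$, which is a form of the structure result in \cite[section 3]{Li23}. Li also characterises the convex function by an optimal transport problem. That description is separate from Theorem \ref{main}, and we have neither used nor reproved it.

\item The assumption $m\leq n-1$ is essential in Lemma \ref{smooth}. When $m=n$, the set $\{F_0=\ldots=F_m=0\}$ is finite, and $Y_\sigma$ at $\sigma=0$ has one component for each of its points. A single convex function need not approximate the potential on all of them. For this case, and for general degenerations, we refer to \cite{Li25}.

\item The error in Theorem \ref{estimate} is $O(\log\lambda)$, whereas Theorem \ref{main} only requires $o(\lambda)$. We do not know whether it can be improved to $O(1)$. The compactness argument of section \ref{convergence} gives no rate for the convergence to $\phi_0$.
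\end{itemize}

\begin{thebibliography}{99}

\bibitem{Blocki} Z. B\l ocki, On the uniform estimate in the Calabi-Yau theorem, II. Sci. China Math. 54 (2011), 1375--1377.

\bibitem{Boucksom} S. Boucksom, From amoebas to pluripotential theory on hybrid analytic spaces. arXiv:2510.10239.

\bibitem{BFJ} S. Boucksom, C. Favre, M. Jonsson, Solution to a non-Archimedean Monge-Amp\`ere equation. J. Amer. Math. Soc. 28 (2015), 617--667.

\bibitem{BJ} S. Boucksom, M. Jonsson, Tropical and non-Archimedean limits of degenerating families of volume forms. J. \'Ec. polytech. Math. 4 (2017), 87--139.

\bibitem{Favre} C. Favre, Degeneration of endomorphisms of the complex projective space in the hybrid space. J. Inst. Math. Jussieu 19 (2020), 1141--1183.

\bibitem{Hormander} L. H\"ormander, An introduction to complex analysis in several variables, 3rd edition. North-Holland, 1990.

\bibitem{LiFermat} Y. Li, Strominger-Yau-Zaslow conjecture for Calabi-Yau hypersurfaces in the Fermat family. Acta Math. 229 (2022), 1--53.

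\bibitem{LiSkoda} Y. Li, Uniform Skoda integrability and Calabi-Yau degeneration. arXiv:2006.16961.

\bibitem{LiNA} Y. Li, Metric SYZ conjecture and non-Archimedean geometry. Duke Math. J. 172 (2023).

\bibitem{Li23} Y. Li, Intermediate complex structure limit for Calabi-Yau metrics. arXiv:2305.02258.

\bibitem{Li25} Y. Li, Degeneration of Calabi-Yau metrics and canonical basis. arXiv:2505.11087.

\bibitem{LiTosatti} Y. Li, V. Tosatti, Generic regularity of intermediate complex structure limits. arXiv:2511.04651.

\bibitem{PS} L. Pille-Schneider, Global pluripotential theory on hybrid spaces. J. \'Ec. polytech. Math. 10 (2023), 601--658.

\bibitem{SunZhang} S. Sun, R. Zhang, Complex structure degenerations and collapsing of Calabi-Yau metrics. arXiv:1906.03368.

\bibitem{Szekelyhidi} G. Sz\'ekelyhidi, Fully non-linear elliptic equations on compact Hermitian manifolds. J. Differential Geom. 109 (2018), 337--378.

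\bibitem{Yau} S.-T. Yau, On the Ricci curvature of a compact K\"ahler manifold and the complex Monge-Amp\`ere equation, I. Comm. Pure Appl. Math. 31 (1978), 339--411.

\end{thebibliography}

\end{document}
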